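\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.75in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sp}{\mathrm{Sp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{convention}{Notational Convention}

\title{Universality of the hard-edge Pearcey process\\
for random surface growth with a non-integrable wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponent $1/4$ and the hard-edge Pearcey process are expected to be universal in anisotropic KPZ growth with a wall, but the evidence has come from determinantal models. We let push-block growth follow an arbitrary rule in a strip of bounded width along the wall. For every such rule, the height stays within a constant of symplectic Plancherel growth, so the exponent is $1/4$. Our main theorem is that the symplectic Pearcey limit holds on an open set of rules. This set contains a neighborhood of every solvable wall outside a resonant hypersurface. The perturbation has fixed size and may depend on the level, the configuration, the past and external disorder. Its limit differs from the symplectic one only by a finite number of holes bound to the wall. The orthogonal wall, in contrast, is a critical point on the boundary of two open phases. The proof rests on a stochastic comparison between growth processes whose rates are not ordered.
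\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Push-block growth with a wall} is a dynamics of interlacing particles that describes a growing stepped surface in $2+1$ dimensions. Level $n\ge1$ consists of the sites $z\in\Z_{\ge0}$ with $z\equiv n+1 \pmod 2$. It carries $r_n:=\lfloor (n+1)/2\rfloor$ particles $z^n_1>\dots>z^n_{r_n}$, subject to
\begin{equation}\label{interlace}
z^{n+1}_{k+1}<z^n_k<z^{n+1}_k
\end{equation}
whenever the terms are defined. These are symplectic Gelfand--Tsetlin patterns $(\lambda^n_k)$ in the coordinates $z^n_k=2\lambda^n_k+n-2k+1$. Level $0$ has the odd positive sites and no particles. Unoccupied sites are called \emph{holes}.

A \emph{bond} is a pair $(y,n)$ with $y,n\ge1$ and $y\equiv n\pmod 2$; it joins the sites $y-1$ and $y+1$ of level $n$. Each bond has a right clock and a left clock. When the right clock rings, the particle at $y-1$, if there is one, attempts to jump to $y+1$. The left clock prompts the opposite jump. The attempt is cancelled if site $y$ of level $n-1$ is occupied. Otherwise the particle jumps. If it passes a particle of level $n+1$, it pushes that particle by $2$ in the same direction, and the push propagates upwards by the same rule. We always start from the packed pattern $\lambda\equiv0$, and we follow the \emph{height function}
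\[
H_t(y,n):=\#\{\text{holes to the left of $y$ on level $n$ at time $t$}\},\qquad y\equiv n\pmod 2 .
\]

If all clocks have rate one, this is \emph{symplectic Plancherel growth} \cite{WW,Ce}, whose height we denote by $H^{\Sp}$. Doubling the rate of the right clocks at $y=1$ gives the \emph{orthogonal Plancherel growth} of Borodin--Kuan \cite{BK}. In both models, a frozen region without holes meets the wall near level $2N$ at time $N/4$. The holes near this corner lie at distance of order $N^{1/4}$ from the wall, and the two models converge there to two different hard-edge Pearcey processes. We consider the following class of walls.

\begin{definition}\label{wall}
Fix an even integer $K\ge2$. A growth process has a \emph{wall of width $K$} if the clocks with $y>K$ are independent of rate one, and the strip $y\le K$ behaves as follows.
\begin{enumerate}
\item The right and left clocks at $(y,n)$ have intensities $a_{y,n}(t)$ and $b_{y,n}(t)$. These are arbitrary random processes with values in deterministic bounded intervals $[\underline a_y,\overline a_y]$ and $[\underline b_y,\overline b_y]$.
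\item For each $n\le M$ there is a further clock of rate $g\ge0$. When it rings, the pattern may be replaced by any pattern with the same heights outside the box $B_n:=\{(y,n'):1\le y\le K,\ n\le n'<n+K\}$.
\end{enumerate}
The integer $M$ is arbitrary, and no constant below depends on it.
\end{definition}

The intensities and the rearrangements may depend on the configuration, on its history and on external randomness. So the process need not be Markov, monotone or homogeneous in the level, and lower levels need not have priority near the wall.

\subsection{Main goals and motivation}

Cerenzia \cite{Ce} asked how strongly the rule at the wall affects the asymptotics, and presented his results as evidence that the exponent $1/4$ and the Pearcey process are universal for anisotropic KPZ growth with a wall. This paper has two goals:
\begin{enumerate}
\item To prove that the exponent $1/4$ is the same for all walls.
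\item To prove the Pearcey limit for an open set of walls, and to determine which of the symplectic and orthogonal limits is stable.
\end{enumerate}

Since \cite{BK,Ce}, the list of solvable examples has grown. Kuan \cite{Ku1} treated a discrete-time model, and Cerenzia--Kuan \cite{CK} obtained a one-parameter family of hard-edge Pearcey limits from Jacobi polynomials. Assiotis \cite{As} built determinantal growth processes from general birth and death chains. Recently Kuan \cite{Ku2} found a deformation of the limit caused by special initial data. The same kernels occur for non-intersecting paths \cite{DV,LW}, and Pearcey universality away from walls is known for uniform tilings of polygons \cite{HYZ}. All of these models are determinantal. For the anisotropic KPZ class in general, see \cite{BF,To2}. To our knowledge, no Pearcey limit has been proved for a growth process whose law at a fixed time is not explicit.

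The first goal needs only the monotonicity of the dynamics, a property familiar from \cite{To1}. Monotonicity does not suffice for the second goal. In the solvable family, every parameter but one is both a right rate and a left rate, so raising it does not order the two dynamics. In particular, no open set of walls has its rates enclosed between those of two solvable walls.

We instead compare the laws at a fixed time. Under the Gibbs measure of a solvable model, we show that the response of an increasing function to left jumps is bounded by its response to right jumps that are no farther from the wall. The solvable parameters therefore form a triangular system, in which each one can absorb errors in all those beyond it. Dominating one influence by another is an idea of Aizenman--Grimmett \cite{AG}, and our way of doing so resembles the path comparisons of Diaconis--Saloff-Coste \cite{DS}.

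\begin{convention}
We set $H(y,n)=0$ for $y\le0$. Constants $C$ may change from line to line. Each clock of the symplectic model has rate one, so the time parameter of \cite{Ce} is $\gamma=2t$.
\end{convention}

\subsection{Main results}

\subsubsection{Arbitrary walls: the exponent $1/4$}

For $\nu>0$ and $\eta\in\R$, put $n_N(\eta):=2\lfloor N+\eta\sqrt N\rfloor-1$ and
\[
\hh_N(\nu,\eta):=H_{N/4}\big(2\lfloor\nu N^{1/4}\rfloor+1,\ n_N(\eta)\big).
\]
The process, including its wall, is allowed to depend on $N$. Let $S_\nu(w):=\sin(2\nu\sqrt w)/\sqrt w$, an entire function of $w$. The \emph{symplectic hard-edge Pearcey process} is the determinantal process on $(0,\infty)\times\R$ with kernel
\begin{equation}\label{pearcey}
\begin{aligned}
\mc K((\nu,\eta),(\nu',\eta')):={}&\frac2\pi\,\frac1{2\pi i}\int_0^\infty\!\!\int_{-1-i\infty}^{-1+i\infty}
S_\nu(v)S_{\nu'}(w)\,\frac{e^{w^2/2+\eta'w}}{e^{v^2/2+\eta v}}\,\frac{\sqrt v\,dw\,dv}{v-w}\\
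&-1_{(\eta>\eta')}\frac2\pi\int_0^\infty S_\nu(v)S_{\nu'}(v)e^{-(\eta-\eta')v}\sqrt v\,dv .
\end{aligned}
\end{equation}
This is the kernel of \cite[Theorem 1.5]{Ce} with $x'=2v$ and $u'=2w$; the vertical contour there must be oriented downwards, like the loop from which it arises. Write $\mc N(\nu,\eta)$ for the number of points in $(0,\nu]\times\{\eta\}$. It is finite and tends to infinity with $\nu$; see \cite{YZ} for its asymptotics, which our proofs do not use.

\begin{thm}[Universality of the Exponent]\label{everywall}
Drive a process with any wall of width $K$ and symplectic Plancherel growth by the same clocks at $y>K$. Then almost surely
\[
|H_t(y,n)-H^{\Sp}_t(y,n)|\le K/2\qquad\text{for all }y,n,t .
\]
In particular, $\hh_N$ is within $K/2$ of a process that converges to $\mc N$. With probability tending to one, at most $K/2$ holes of level $n_N(\eta)$ lie within distance $o(N^{1/4})$ of the wall at time $N/4$.
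\end{thm}

\subsubsection{Stability of the Pearcey limit}

A \emph{solvable wall} of width $K$ is a sequence $c=(c_0,c_1,\dots)$ of positive numbers with $c_y=1$ for $y\ge K$. It stands for the rule
\[
a_{y,n}=c_{y-1},\qquad b_{y,n}=c_y,\qquad g=0,
\]
and we write $H^c$ for the corresponding height. These walls belong to the family of \cite{As}. They form a $K$-dimensional subset of the $2K$-dimensional space of constant rates. With $c_{-1}:=0$, define a Jacobi matrix on $\ell^2(\Z_{\ge0})$ by
\begin{equation}\label{jacobi}
J(s,s)=c_{2s}+c_{2s-1},\qquad J(s,s+1)=J(s+1,s)=\sqrt{c_{2s}c_{2s+1}} .
\end{equation}
Let $q_s(\xi)$ solve $Jq=\xi q$ with $q_0=1$. We call $c$ \emph{resonant} if the sequence $q_s(4)$ is bounded. The \emph{index} of $c$ is the number of eigenvalues of $J$ above $4$. Non-resonant walls are open and dense among solvable walls (Lemma \ref{index}). The symplectic wall is non-resonant of index $0$, and the orthogonal wall is resonant.

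\begin{thm}[Edge Limit: Pearcey Universality]\label{main}
Let $c$ be a non-resonant solvable wall of width $K$ and index $m$. There is $\epsilon=\epsilon(c,K)>0$ with the following property. Consider any walls of width $K$ with $g\le\epsilon$ that satisfy, for $1\le y\le K$,
\begin{align}
\overline a_y&\le c_{y-1}+\epsilon,&\underline b_y&\ge c_y-\epsilon,\label{up}\\
\underline a_y&\ge c_{y-1}-\epsilon,&\overline b_y&\le c_y+\epsilon.\label{down}
\end{align}
Then, as $N\to\infty$:
\begin{enumerate}
\item $\hh_N-m$ converges to $\mc N$ in finite-dimensional distributions, jointly in $(\nu,\eta)$.
\item $\PP\big(H_{N/4}(y_N,n_N(\eta))=m\big)\to1$ for all odd $y_N\to\infty$ with $y_N=o(N^{1/4})$.
\end{enumerate}
If $m=0$, condition \eqref{down} can be dropped. If $m=K/2$, condition \eqref{up} can be dropped. In these two cases we also have, in the coupling of Theorem \ref{everywall},
\begin{enumerate}
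\setcounter{enumi}{2}
\item $\PP\big(\hh_N(\nu,\eta)-m=\hh^{\Sp}_N(\nu,\eta)\big)\to1$ for every $(\nu,\eta)$.
\end{enumerate}
\end{thm}

Thus exactly $m$ holes stay at a bounded distance from the wall, and all the others follow the symplectic Pearcey process. The size $\epsilon$ of the perturbation does not shrink with $N$. The third statement transfers joint laws at any finite collection of space-time points of the corner, including time-like ones, for which no formula is available even in the symplectic model.

The proof gives explicit conditions that go beyond small perturbations. Here is the simplest case.

\begin{corollary}[Two Phases]\label{example}
Modify only the jumps between the sites $0$ and $2$. Let the jump $0\to2$ have intensity in $[\underline a,\overline a]$, and the jump $2\to0$ have intensity in $[\underline b,\overline b]$. All three conclusions of Theorem \ref{main} hold
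\[
\text{with }m=0\ \text{ if }\ \overline a<2\min(\underline b,1),\qquad\qquad
\text{with }m=1\ \text{ if }\ \underline a>2\max(\overline b,1).
\]
\end{corollary}

The orthogonal wall is the point $(a,b)=(2,1)$, which lies on the boundary of both regions. So the orthogonal Pearcey process marks a pinning transition, and the symplectic one is the stable limit on both sides of it.

\begin{remark}
Our universality is with respect to the wall: the rule at $y>K$ is always the solvable one. Also, Theorem \ref{main} covers an open set of walls, not all of them. We expect its first two conclusions to hold off a critical hypersurface, but we do not prove this. For instance, for constant rates with $b\ne1$ and $2\min(b,1)\le a\le2\max(b,1)$, we obtain only Theorem \ref{everywall}.
\end{remark}

\section{Height functions and pathwise comparison}

\subsection{Notations and ancillary results}

The number of particles to the right of $y$ on level $n$ is $H(y,n)-(y-n)/2$. Hence the interlacing \eqref{interlace} is equivalent to
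\begin{equation}\label{admissible}
H(y-1,n+1)\le H(y,n)\le H(y+1,n+1)\le H(y-1,n+1)+1 .
\end{equation}
Call an integer-valued function \emph{admissible} if it satisfies \eqref{admissible}, vanishes for $y\le0$, and equals $(y-n)/2$ for large $y$ on each level. Admissible functions correspond to patterns, and they are closed under pointwise minimum and maximum. We have $H\le G$ exactly when each particle of $H$ is weakly to the left of the same particle of $G$. Moving one particle to the right across a bond $e$ adds the indicator $1_e$ to $H$. Counting sites gives
\begin{equation}\label{strip}
0\le H(y,n)\le K/2\qquad\text{for }y\le K .
\end{equation}

Let $R_{y,n}H$ and $L_{y,n}H$ be the results of a ring of the right and of the left clock at $(y,n)$. Let $U_nH$ and $D_nH$ be the largest and the smallest admissible functions that agree with $H$ outside $B_n$.

\begin{lemma}\label{monotone}
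Put
\[
h^+:=\min\{H(y-2,n)+1,\ H(y+1,n-1)\},\qquad h^-:=\max\{H(y+2,n)-1,\ H(y-1,n-1)\}.
\]
The map $R_{y,n}$ replaces $H(y+i,n+i)$ by $\max\{H(y+i,n+i),h^+\}$ for all $i\ge0$. The map $L_{y,n}$ replaces $H(y-i,n+i)$ by $\min\{H(y-i,n+i),h^-\}$ for all $i\ge0$. No other values change. In particular, both maps preserve the order and commute with the addition of constants. The maps $U_n$ and $D_n$ also preserve the order.
\end{lemma}

\begin{proof}
By \eqref{admissible}, $h^+$ is $H(y,n)$ or $H(y,n)+1$. It takes the larger value exactly when $H(y-2,n)=H(y,n)$ and $H(y+1,n-1)>H(y,n)$. The first condition says that site $y-1$ is occupied, and it forces $H(y-1,n-1)=H(y,n)$. The second then says that site $y$ of level $n-1$ is a hole. So $h^+=H(y,n)+1$ exactly when the jump takes place.

The sequence $H(y+i,n+i)$ is nondecreasing in $i$, so the formula changes nothing if there is no jump. Suppose there is a jump. If site $y-1+j$ of level $n+j$ is occupied, then $H(y-1+j,n+j+1)=H(y+j,n+j)$. In that case $H(y+j+1,n+j+1)=H(y+j,n+j)$ exactly when site $y+j$ of level $n+j+1$ is occupied. By induction, $H(y+i,n+i)=H(y,n)$ exactly when a particle of level $n+i$ moves. This proves the formula for $R_{y,n}$, and the proof for $L_{y,n}$ is the mirror image.

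If $H\le G$, then $\max(U_nH,G)$ is admissible and agrees with $G$ outside $B_n$. It is therefore at most $U_nG$. The argument for $D_n$ uses $\min(D_nG,H)$.
\end{proof}

\begin{lemma}\label{chain}
If $H\le G$ are admissible and differ at finitely many bonds, then one can pass from $H$ to $G$ through admissible functions by adding one indicator $1_e$ at a time. Whenever $H$ and $H+1_e$ are both admissible, $R_eH=H+1_e$.
\end{lemma}

\begin{proof}
Among the particles whose positions differ, choose one whose position $z$ in $H$ is largest. A particle at $z+1$ on an adjacent level would have the same position in $G$. This contradicts interlacing in $G$, where the chosen particle is at $z+2$ or beyond. So the chosen particle can move to $z+2$ alone, and we iterate. For the second statement, a particle that can move alone is not blocked and pushes nothing.
\end{proof}

\subsection{Graphical construction and the exponent}

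Give each clock an independent unit Poisson process on $\R_+\times\R_+$. The clock rings at time $t$ if there is a point $(t,x)$ with $x$ below its current intensity. This couples all walls. Only finitely many rings affect a given finite set of levels in a finite time, so inequalities between coupled processes can be checked one ring at a time.

Let $H'_t(y,n):=\widetilde H_t(y-K,n)$, where $\widetilde H$ is the symplectic process whose clocks at $(y,n)$ are the original clocks at $(y+K,n)$. In words, $H'$ is symplectic growth with its wall moved to $K$.

\begin{proposition}\label{sandwich}
Every process with a wall of width $K$ satisfies $H'_t\le H_t\le H'_t+K/2$ for all $t$.
\end{proposition}

\begin{proof}
At time $0$ we have $H=\frac12(y-n)_+$ and $H'=\frac12(y-K-n)_+$, so the inequalities hold. A clock with $y>K$ acts on $H$ and $H'$ by the same formula of Lemma \ref{monotone}, so it preserves them. The remaining clocks do not change $H'$. In the strip we have $H'=0$, and the inequalities hold by \eqref{strip}. Outside the strip, these clocks change $H$ only through a map $R_{y,n}$ with $y\le K$. This map raises some values to $h^+=(R_{y,n}H)(y,n)\le K/2$, which is at most $H'+K/2$.
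\end{proof}

Applying the proposition to both $H$ and $H^{\Sp}$ gives the inequality of Theorem \ref{everywall}. The rest of that theorem follows from the case $c\equiv1$ of Proposition \ref{solvablelimit} below.

\section{Solvable walls}

\subsection{Gibbs property}

Fix a solvable wall $c$ and a top level $n_*$. The first $n_*$ levels form a Markov chain with a bounded generator $\mc L^c$. Let $\pi_t$ be its law at time $t$, and put
\[
W(H):=\prod_{(y,n):\ y\le K,\ n\le n_*}(c_{y-1}/c_y)^{H(y,n)} .
\]
The following property is contained in \cite{As}. Since the exact weights matter later, we give a direct proof by time reversal, in the spirit of \cite{To1}.

\begin{lemma}\label{gibbs}
The ratio $\pi_t(H)/W(H)$ depends only on the top level of $H$.
\end{lemma}

\begin{proof}
A particle at $z$ attempts right jumps at rate $c_z$ and left jumps at rate $c_{z-1}$. This includes a particle at site $1$, whose left jump is always cancelled by a particle at site $0$ on the level below. Regard the site $-1$ of each even level as occupied. Interlacing implies:
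\begin{center}
$(\star)$\quad if $z-1$ and $z+1$ are occupied on one level, then $z$ is occupied on the adjacent levels.
\end{center}

Define \emph{reverse jumps}, attempted at the same rates, as follows. Below the top level, an attempt is cancelled if the particle would pass a particle of the level above. On the top level, it is cancelled if the target is occupied. Otherwise the particle jumps and pushes particles on \emph{lower} levels. By $(\star)$, each moving particle has a free target, so the result is a pattern.

Both kinds of jump shift a diagonal string of particles on consecutive levels. If two patterns $H,G$ differ by such a shift, then $H\to G$ is a forward jump started by the lowest particle exactly when $G\to H$ is a reverse jump started by the highest one. If the sites $z,\dots,z+\ell-1$ are shifted to the right, then $W(G)/W(H)=c_z/c_{z+\ell}$; the forward rate is $c_z$ and the reverse rate is $c_{z+\ell}$. If the sites $z,\dots,z-\ell+1$ are shifted to the left, then $W(G)/W(H)=c_{z-1}/c_{z-\ell-1}$; the forward rate is $c_{z-1}$ and the reverse rate is $c_{z-\ell-1}$. In both cases
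\[
W(H)\,\mathrm{rate}(H\to G)=W(G)\,\mathrm{rate}_{\mathrm{rev}}(G\to H).
\]
So for a measure $WF$,
\begin{equation}\label{adjoint}
\frac{((WF)\mc L^c)(H)}{W(H)}=\sum_G\mathrm{rate}_{\mathrm{rev}}(H\to G)F(G)-F(H)\sum_G\mathrm{rate}(H\to G).
\end{equation}

Each pair of particles at sites $z,z+1\ge0$ of adjacent levels cancels one forward attempt of the upper particle and one reverse attempt of the lower particle. Both have rate $c_z$. Thus the total forward rate, minus the total rate of reverse jumps started below the top, equals the total attempt rate of the top particles.

Suppose $F$ depends only on the top level. Reverse jumps started below the top do not change $F$, so the right side of \eqref{adjoint} again depends only on the top level. The measures $WF$ of this form are therefore a closed subspace of $\ell^1$ that is invariant under $\mc L^c$. It contains $\pi_0$, because the packed pattern is the only one with its top level.
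\end{proof}

\subsection{Spectral data and correlation kernel}

The matrix $J$ of \eqref{jacobi} is nonnegative, since
\[
\langle f,Jf\rangle=\sum_s\big(\sqrt{c_{2s}}\,f(s)+\sqrt{c_{2s+1}}\,f(s+1)\big)^2 .
\]
For $s\ge K$ we have $q_{s+1}+q_{s-1}=(\xi-2)q_s$. Write $\xi=2+2\cos\theta$ and $\Delta:=q_{K+1}-q_K$. Solving the recurrence gives
\begin{equation}\label{chebyshev}
q_{K+k}(\xi)=\Delta(\xi)\frac{\sin k\theta}{\sin\theta}+q_K(\xi)\frac{\cos(k-\frac12)\theta}{\cos(\theta/2)},\qquad k\ge0 .
\end{equation}
So $c$ is resonant exactly when $\Delta(4)=0$.

The $q_s$ are the orthonormal polynomials of the spectral measure $\mu$ of $J$. We use the standard description of this measure for eventually constant coefficients \cite{GC}. On $[0,4]$ it is absolutely continuous, with
\begin{equation}\label{density}
\frac{d\mu}{d\xi}=\frac1\pi\,\frac{\sin\theta}{|q_{K+1}(\xi)-e^{i\theta}q_K(\xi)|^2},\qquad 0<\theta<\pi .
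\end{equation}
In addition it has finitely many atoms $\xi_1,\dots,\xi_m>4$. These are the numbers $\xi=2+\zeta+\zeta^{-1}$ with $0<\zeta<1$ and $q_{K+1}(\xi)=\zeta q_K(\xi)$. The corresponding unit eigenvectors $\varphi_1,\dots,\varphi_m$ decay exponentially.

\begin{lemma}\label{index}
Non-resonant walls are open and dense among solvable walls of width $K$, and the index is locally constant on them. The wall $c=(c_0,1,1,\dots)$ is resonant exactly when $c_0=2$. Its index is $0$ for $c_0<2$ and $1$ for $c_0>2$.
\end{lemma}

\begin{proof}
For $c=(c_0,1,1,\dots)$, the recurrence gives $\Delta(4)=(4-2c_0)/\sqrt{c_0}$. An eigenvector has $q_s=\zeta^{s-1}q_1$ for $s\ge1$, and the first two rows of $J$ then give $\zeta=1/(c_0-1)$. This proves the last two statements.

In general $\Delta(4)$ is real analytic in $c$ and not identically zero, which gives openness and density. Let walls $c^{(j)}$ converge to a non-resonant wall $c$. Their matrices converge in norm, so each eigenvalue above $4$ persists, and any additional eigenvalue tends to $4$. The latter would give solutions of $q_{K+1}=\zeta q_K$ with $\zeta\to1$, and hence $\Delta(4)=0$ for $c$, a contradiction.
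\end{proof}

Label the site $2s$ of level $2r-1$ by $(s,r)$. A particle on an odd level attempts jumps at the rates $\lambda(s)=c_{2s}$ and $\mu(s)=c_{2s-1}$ of a birth and death chain. A particle at the site $2s+1$ of an even level uses the dual rates $\mu(s+1)$ and $\lambda(s)$. We can therefore use the correlation kernel theorem of Assiotis \cite{As}. We state it for odd levels and in terms of orthonormal polynomials, which changes the kernel only by a conjugation.

\begin{thm}[Assiotis \cite{As}]\label{kernel}
At time $t$, the particles of $H^c$ on the odd levels form a determinantal process with kernel
\[
\frac1{2\pi i}\int\!\oint q_s(\xi)q_{s'}(u)\,\frac{\xi^re^{-t\xi}}{u^{r'}e^{-tu}}\,\frac{du\,\mu(d\xi)}{\xi-u}
+1_{(r\ge r')}\int q_s(\xi)q_{s'}(\xi)\,\xi^{r-r'}\mu(d\xi)
\]
between $(s,r)$ and $(s',r')$. The $u$-contour is a counterclockwise loop around $0$ and the support of $\mu$.
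\end{thm}

\section{Stochastic comparison without ordered rates}

\subsection{Left responses are controlled by right responses}

Fix a solvable wall $c$, a time $t$ and a level $n_1\ge M+K$. Let $\pi=\pi_t$ be the law of the first $n_*:=n_1+K+1$ levels of $H^c_t$. Let $f$ be a bounded increasing function of the first $n_1$ levels. For $1\le y\le K$, define the nonnegative responses
\[
\mc A_y:=\sum_n\pi[f\circ R_{y,n}-f],\qquad
\mc B_y:=\sum_n\pi[f-f\circ L_{y,n}],\qquad
\mc C:=\sum_{n\le M}\pi[f\circ U_n-f\circ D_n].
\]
Only the levels $n\le n_1$ contribute to these sums. Put
\[
G_z:=\frac{c_0+\dots+c_{z-1}}{c_z},\qquad 1\le z\le K .
\]

\begin{proposition}\label{response}
We have
\[
\mc B_y\le\sum_{z=1}^yG_z\,\mc A_z\quad(1\le y\le K),\qquad\qquad\mc C\le C_0\sum_{z=1}^K\mc A_z .
\]
The constant $C_0$ depends only on $K$ and on an upper bound for $\max_y\max(c_y,1/c_y)$.
\end{proposition}

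\begin{proof}
For a bond $e$, let
\[
\phi_e:=\sum_{H:\ H+1_e\text{ admissible}}\pi(H)\big(f(H+1_e)-f(H)\big).
\]
Since $f$ is increasing, Lemma \ref{chain} gives $\sum_n\phi_{z,n}\le\mc A_z$.

A left cascade moves towards the wall, so its length is bounded. Precisely, suppose that $L_{y,n}H\ne H$, with $n\le n_1$. Then $L_{y,n}$ lowers $H$ by one at the bonds $e_i:=(y-i,n+i)$, $0\le i<\ell$, for some $\ell\le y$. All these bonds lie below the top level. We perform the cascade from its upper end, setting
\[
H^{(i)}:=H-\sum_{k=i}^{\ell-1}1_{e_k},\qquad0\le i\le\ell .
\]
Thus $H^{(\ell)}=H$ and $H^{(0)}=L_{y,n}H$.

Each $H^{(i)}$ is admissible. Indeed, for $0<i<\ell$ only the interlacing of the levels $n+i-1$ and $n+i$ is in question. The particle moved on level $n+i$ passes the site $y-i$ of level $n+i-1$. That site is free in $H$, because it is the target of the preceding particle of the cascade.

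By Lemma \ref{gibbs},
\[
\pi(H)=\pi(H^{(i)})\prod_{k=i}^{\ell-1}\frac{c_{y-k-1}}{c_{y-k}}=\frac{c_{y-\ell}}{c_{y-i}}\,\pi(H^{(i)}).
\]
Also
\[
f(H)-f(L_{y,n}H)=\sum_{i<\ell}\big(f(H^{(i)}+1_{e_i})-f(H^{(i)})\big).
\]
For fixed $y,n,i,\ell$, the map $H\mapsto H^{(i)}$ is injective. Hence
\[
\pi[f-f\circ L_{y,n}]\le\sum_{i=0}^{y-1}\ \sum_{\ell=i+1}^{y}\frac{c_{y-\ell}}{c_{y-i}}\,\phi_{e_i}
=\sum_{z=1}^yG_z\,\phi_{z,\,n+y-z}.
\]
Summing over $n$ gives the first inequality.

For the second, group the patterns into classes that agree outside $B_n$. By \eqref{strip}, a class has at most $(K+1)^{K^2}$ elements. By Lemma \ref{gibbs}, their probabilities are within a bounded factor of one another. By Lemma \ref{chain}, the smallest and the largest elements of a class are joined by single increments inside the class. Thus
\[
\pi[f\circ U_n-f\circ D_n]\le C\sum_{e\in B_n}\phi_e .
\]
Each bond belongs to at most $K$ boxes, so summing over $n$ completes the proof.
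\end{proof}

\subsection{The comparison theorem}

Write $H\preceq G$ if $\mathbb E F(H)\le\mathbb E F(G)$ for every bounded increasing function $F$ of finitely many levels.

\begin{thm}\label{comparison}
Let $H$ have a wall of width $K$, and let $c$ be a solvable wall of the same width. If
\begin{equation}\label{plus}
c_{z-1}-\overline a_z\ \ge\ G_z\sum_{y=z}^K(c_y-\underline b_y)_++C_0g\qquad\text{for }1\le z\le K,
\end{equation}
then $H_T\preceq H^c_T$ for all $T\ge0$. If
\begin{equation}\label{minus}
\underline a_z-c_{z-1}\ \ge\ G_z\sum_{y=z}^K(\overline b_y-c_y)_++C_0g\qquad\text{for }1\le z\le K,
\end{equation}
then $H^c_T\preceq H_T$ for all $T\ge0$.
\end{thm}

\begin{proof}
Assume \eqref{plus}. Let $\overline H$ be the Markov process that has the constant rates $\overline a_y$ and $\underline b_y$ in the strip and applies $U_n$ at each ring of the $n$th rearrangement clock. In the graphical construction, every right ring of $H$ is a ring of $\overline H$, and every left ring of $\overline H$ is a ring of $H$. Right rings raise the height and left rings lower it. A rearrangement of $H$ in $B_n$ yields at most $U_nH$. Lemma \ref{monotone} therefore gives $H_t\le\overline H_t$ for all $t$. It also shows that the semigroup $\overline P_t$ of $\overline H$ preserves increasing functions.

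Let $F$ be a bounded increasing function of the first $n_1\ge M+K$ levels. These levels of $\overline H$ evolve autonomously, with a bounded generator $\overline{\mc L}$. So $f:=\overline P_{T-t}F$ is again a bounded increasing function of the first $n_1$ levels. The rates of $\overline{\mc L}$ and $\mc L^c$ agree for $y>K$. Hence
\begin{align*}
\frac d{dt}\,\pi_t[\overline P_{T-t}F]&=\pi_t[(\mc L^c-\overline{\mc L})f]\\
&=\sum_{z=1}^K(c_{z-1}-\overline a_z)\mc A_z-\sum_{y=1}^K(c_y-\underline b_y)\mc B_y-g\sum_{n\le M}\pi_t[f\circ U_n-f]\\
&\ge\sum_{z=1}^K\Big(c_{z-1}-\overline a_z-G_z\sum_{y=z}^K(c_y-\underline b_y)_+-C_0g\Big)\mc A_z\ \ge\ 0,
\end{align*}
by Proposition \ref{response}. Both processes start from the packed pattern, so integration over $[0,T]$ gives
\[
\mathbb EF(H_T)\le\mathbb EF(\overline H_T)\le\mathbb EF(H^c_T).
\]

Under \eqref{minus}, use the process $\underline H\le H$ with the rates $\underline a_y$, $\overline b_y$ and the maps $D_n$. For its generator $\underline{\mc L}$ and increasing $f$,
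\[
\pi_t[(\underline{\mc L}-\mc L^c)f]\ge\sum_z(\underline a_z-c_{z-1})\mc A_z-\sum_y(\overline b_y-c_y)_+\mc B_y-g\,\mc C\ge0,
\]
and we conclude in the same way.
\end{proof}

\begin{note*}
\end{note*}
\vspace{-2em}
\begin{remark}
Every expectation in this argument is taken under the solvable law $\pi_t$. The non-integrable process enters only through the monotonicity of a semigroup, so we never need to know its law.
\end{remark}

\section{Asymptotic analysis}

\subsection{Corner limit for non-resonant solvable walls}

We extend the computation of \cite{BK,Ce} to general solvable walls. The additional point is to count the holes held by the eigenvalues of $J$.

\begin{proposition}\label{solvablelimit}
Let $c$ be non-resonant of index $m$. Then $H^c$ satisfies conclusions 1 and 2 of Theorem \ref{main}. Conclusion 1 remains true if the first argument of $H^c$ in the definition of $\hh_N$ is shifted by a fixed even integer.
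\end{proposition}

\begin{proof}
Take $t=N/4$, $r=\lfloor N+\eta\sqrt N\rfloor$ and $r'=\lfloor N+\eta'\sqrt N\rfloor$. Let $s,s'\le AN^{1/4}$ for a fixed $A$, and put $\nu=sN^{-1/4}$ and $\nu'=s'N^{-1/4}$.

\emph{Separating the eigenvalues.} The holes are determinantal, and their kernel is the identity minus the kernel of Theorem \ref{kernel}. Conjugate it by $4^{r'-r}$, and write $E_r(\xi):=(\xi/4)^re^{-t(\xi-4)}$. Shrink the $u$-contour to the circle $\Gamma$ of radius $4(1+N^{-1/2})$. For large $N$ this crosses the pole $u=\xi$ exactly when $\xi$ is an atom of $\mu$. The hole kernel becomes $\Pi+Q$, where
\begin{align*}
\Pi&:=1_{(r\le r')}\sum_{j=1}^m\varphi_j(s)\varphi_j(s')(\xi_j/4)^{r-r'},\\
Q&:=\frac1{2\pi i}\int\!\oint_\Gamma q_s(\xi)q_{s'}(u)\frac{E_r(\xi)}{E_{r'}(u)}\,\frac{du\,\mu(d\xi)}{u-\xi}
-1_{(r>r')}\int_{[0,4]}q_s(\xi)q_{s'}(\xi)(\xi/4)^{r-r'}\mu(d\xi).
\end{align*}
For $r>r'$, the residues have cancelled the atoms in the single integral. We claim that, uniformly in $s,s'\le AN^{1/4}$,
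\begin{equation}\label{claim}
N^{1/4}Q-\mc K((\nu,\eta),(\nu',\eta'))\longrightarrow0 .
\end{equation}

\emph{Pointwise limits.} Substitute $\xi=4(1-v/\sqrt N)$ and $u=4(1-w/\sqrt N)$. For bounded $v$, the relation $\sin^2(\theta/2)=v/\sqrt N$ gives $\theta\sim2\sqrt v\,N^{-1/4}$. By \eqref{chebyshev} and \eqref{density}, locally uniformly,
\begin{align*}
N^{-1/4}q_s(\xi)&=\tfrac12\Delta(4)S_\nu(v)+o(1),&
N^{-1/4}q_{s'}(u)&=\tfrac12\Delta(4)S_{\nu'}(w)+o(1),\\
N^{3/4}\mu(d\xi)&=(1+o(1))\frac{8\sqrt v\,dv}{\pi\Delta(4)^2},&
\frac{E_r(\xi)}{E_{r'}(u)}&\to\frac{e^{w^2/2+\eta'w}}{e^{v^2/2+\eta v}} .
\end{align*}
Also $(\xi/4)^{r-r'}\to e^{-(\eta-\eta')v}$. The factor $\Delta(4)\ne0$ cancels from the product.

Parametrize $\Gamma$ by $u=4(1+N^{-1/2})e^{i\tau/\sqrt N}$ with $|\tau|\le\pi\sqrt N$. Then $w\to-1-i\tau$ runs downwards, and $du/(u-\xi)=dw/(w-v)$. Reversing the orientation gives the integrands of \eqref{pearcey}.

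\emph{Domination.} For $u=2+2\cos\theta$ we have $|\operatorname{Im}\theta|\le|u-4|^{1/2}$. The two quotients in \eqref{chebyshev} are sums of at most $2k+1$ exponentials, so
\[
|q_s(u)|\le C(1+s)\exp(s|u-4|^{1/2})\quad\text{for }|u|\le5,\qquad|q_s(\xi)|\le C(1+s)\quad\text{on }[0,4].
\]
On $\Gamma$ this gives $|q_{s'}(u)|\le CN^{1/4}\exp(C(1+|\tau|)^{1/2})$. Moreover,
\[
|E_{r'}(u)|^{-1}=(1+N^{-1/2})^{-r'}\exp\big(N(1+N^{-1/2})\cos(\tau/\sqrt N)-N\big)\le Ce^{-2\tau^2/\pi^2},
\]
and $|du/(u-\xi)|\le C\,d\tau$ for $\xi$ in the support of $\mu$. On $[0,4]$, the bound $\log(1-x)\le-x-x^2/2$ gives $E_r(\xi)\le e^{Cv-v^2/4}$.

On $[3,4]$, the denominator in \eqref{density} is continuous and does not vanish. For $\theta>0$ this holds because $q_K$ and $q_{K+1}$ are real and have no common zero, and at $\theta=0$ it holds by non-resonance. So $\mu(d\xi)\le CN^{-3/4}\sqrt v\,dv$ there, and dominated convergence applies to this part of the double integral. On $[0,3]$ and at the atoms, $E_r(\xi)\le e^{-N/C}$. Since $\int|q_s|\,d\mu\le1$, these parts are negligible.

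The single integral occurs only if $\eta>\eta'$. On $[3,4]$ it is dominated by means of $(\xi/4)^{r-r'}\le e^{-(\eta-\eta')v/2}$. The part over $[0,3]$ is at most $(3/4)^{r-r'}$ by the Cauchy--Schwarz inequality. This proves \eqref{claim}. In particular, $|Q|\le CN^{-1/4}$.

\emph{Counting holes.} On a single level, $\Pi$ is an orthogonal projection of rank $m$, so the determinantal process with kernel $\Pi$ has exactly $m$ points. For fixed $s_0$, the holes with $s\le s_0$ converge to the restriction of this process to $[0,s_0]$. The expected number of holes with $s_0<s\le\delta N^{1/4}$ is at most $\sum_{s>s_0}\Pi(s,s)+C\delta$. Let $N\to\infty$, then $\delta\to0$ and $s_0\to\infty$. With probability tending to one, there are exactly $m$ holes with $s\le s_0$ and none with $s_0<s\le\delta N^{1/4}$. This gives conclusion 2.

For $s,s'>\delta N^{1/4}$, the term $\Pi$ is exponentially small in $N^{1/4}$. By \eqref{claim} and Hadamard's inequality, the Fredholm series for the joint generating functions of the hole counts in $(\delta N^{1/4},AN^{1/4}]$ converge, on any finite set of levels $n_N(\eta)$. Their limits are the Fredholm series of $\mc K$. Since $\mathbb E\mc N(\delta,\eta)=O(\delta)$, letting $\delta\to0$ gives conclusion 1. Finally, a bounded set of sites at distance of order $N^{1/4}$ contains a hole with probability $O(N^{-1/4})$, which justifies the shift.
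\end{proof}

\subsection{Corner limit for non-integrable walls}

\begin{proposition}\label{bracket}
Let $c^+$ and $c^-$ be non-resonant solvable walls of width $K$ with the same index $m$. Consider walls that satisfy \eqref{plus} with $c^+$ and \eqref{minus} with $c^-$. Then conclusions 1 and 2 of Theorem \ref{main} hold. If $m=0$, the condition on $c^+$ suffices, and if $m=K/2$, the condition on $c^-$ suffices. In these two cases conclusion 3 holds as well.
\end{proposition}

\begin{proof}
Theorem \ref{comparison} gives $H^{c^-}_{N/4}\preceq H_{N/4}\preceq H^{c^+}_{N/4}$. Apply this to the increasing events $\{\hh_N(\nu_i,\eta_i)\ge j_i\text{ for all }i\}$. By Proposition \ref{solvablelimit}, both bounds converge to the corresponding probability for $m+\mc N$. As the variables are integer-valued, conclusion 1 follows. Conclusion 2 follows from the same inequalities at the point $(y_N,n_N(\eta))$.

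Let $\hh'_N$ be defined from the shifted symplectic process $H'$. It converges to $\mc N$ by Proposition \ref{solvablelimit}. If $m=0$, Proposition \ref{sandwich} gives $H'\le H$, and we use this in place of the bound by $H^{c^-}$. If $m=K/2$, we use $H\le H'+K/2$ in place of the bound by $H^{c^+}$. This proves conclusions 1 and 2 under the one-sided hypotheses.

In either case, the integer variables $\hh_N(\nu,\eta)-m$ and $\hh'_N(\nu,\eta)$ are almost surely ordered and have the same limit law. They are therefore equal with probability tending to one. The same argument applies to $\hh^{\Sp}_N\ge\hh'_N$, and conclusion 3 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $G\ge1$ and $C_0$ that bound the constants $G_z$ and $C_0$ of Proposition \ref{response} for all solvable walls in a small neighborhood of $c$. Put $\vartheta:=1/(4G)$ and
\[
c^\pm_y:=c_y\pm\delta\vartheta^y\quad(0\le y<K),\qquad c^\pm_y:=1\quad(y\ge K).
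\]
By Lemma \ref{index}, we can fix $\delta>0$ so that both walls lie in that neighborhood and are non-resonant of index $m$.

Assume \eqref{up} and $g\le\epsilon$. For the wall $c^+$, the left side of \eqref{plus} is at least $\delta\vartheta^{z-1}-\epsilon$. The right side is at most
\[
G(2\delta\vartheta^z+K\epsilon)+C_0\epsilon=\tfrac12\delta\vartheta^{z-1}+(GK+C_0)\epsilon .
\]
So \eqref{plus} holds for all $1\le z\le K$ if
\[
\epsilon\le\frac{\delta\vartheta^{K-1}}{2(1+GK+C_0)} .
\]
The same computation shows that \eqref{down} implies \eqref{minus} for $c^-$. Proposition \ref{bracket} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
Take $K=2$, $g=0$ and $c=(c_0,1,1,\dots)$, so that $G_1=c_0$. For $z=2$, both sides of \eqref{plus} and \eqref{minus} vanish. For $z=1$, these conditions read
\[
c_0\min(\underline b,1)\ge\overline a\qquad\text{and}\qquad c_0\max(\overline b,1)\le\underline a ,
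\]
respectively. In the first case of the corollary, the first inequality holds for some $c_0<2$. In the second case, the second inequality holds for some $c_0>2$. By Lemma \ref{index}, these walls are non-resonant, of index $0$ and $1=K/2$ respectively. The one-sided forms of Proposition \ref{bracket} apply.
\end{proof}

\end{document}
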